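\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\aug}{\mathfrak{a}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor}
\newcommand{\ce}[1]{\lceil #1 \rceil}

\begin{document}

\title[The lower $p$-series in bounded rank]{The lower $p$-series of
pro-$p$ groups of bounded rank: uniform stratification and periodicity}
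\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lower $p$-series, $p$-adic analytic groups, finite $p$-groups,
rank, periodicity}
\subjclass[2020]{Primary 20E18; Secondary 20D15, 20F14, 22E20}

\begin{abstract}
Let $G$ be a finite or infinite pro-$p$ group of rank at most $r$, with
lower $p$-series $P_i(G)$, $i\in\N$. We construct a canonical chain of
normal subgroups $N_s$, indexed by the fractions $s\in[0,1]$ of
denominator at most $r$, such that
\[
 P_{2r+n}(G)^{p^{r-1}} \subseteq \prod_s N_s^{\,p^{\ce{ns}}}
 \subseteq P_{2r+n}(G) \qquad\text{for all } n\ge0 .
\]
This strengthens the stratification theorem of de las Heras, Klopsch and
Thillaisundaram, whose error term admits no bound in terms of $r$. The
exponent $r-1$ is optimal in the version for modules, and of optimal
order for groups. It follows that $\log_p|G:P_i(G)|$ stays within $3r^2$
of a concave function of~$i$. We also give an exact formula for $P_i(G)$
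along arithmetic progressions of an explicit difference
$m\le p^{10r^2}$, and deduce that $|P_i(G):P_{i+1}(G)|$ is eventually
periodic with period $m$. The least period that works for all groups of
rank at most $r$ is $p^{\Theta(r^2)}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, and write $\Z_p$ for the $p$-adic integers. This
paper describes the lower $p$-series of pro-$p$ groups of finite rank,
uniformly over all groups of a given rank. A pro-$p$ group has
\emph{rank} at most $r$ if each of its closed subgroups is topologically
generated by $r$ elements. The pro-$p$ groups of finite rank are the
$p$-adic analytic ones, and they include the finite $p$-groups.

\smallskip

For a closed normal subgroup $X$ of a pro-$p$ group $G$ put
\[
 \lambda_0(X)=X \qquad\text{and}\qquad
 \lambda_{n+1}(X)=\overline{\lambda_n(X)^p\,[\lambda_n(X),G]}
 \quad\text{for } n\in\N_0 .
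\]
The \emph{lower $p$-series} of $G$ consists of the groups
$P_i(G)=\lambda_{i-1}(G)$, $i\in\N$. A finitely generated $\Z_p$-module
$L$ with a continuous right $G$-action is a normal subgroup of
$G\ltimes L$. In this case $\lambda_n(L)=L\aug^n$, where $\aug$ is the
ideal of $\Z_pG$ generated by $p$ and the elements $g-1$, $g\in G$.

Suppose that $L$ is a $\Z_p$-lattice of dimension $d$. De las Heras,
Klopsch and Thillaisundaram \cite[Thm.~1.1]{HKT} proved that its lower
$p$-series has a \emph{stratification}. This means that there are a basis
$x_1,\dots,x_d$, growth rates $\xi_1,\dots,\xi_d$, which they showed to
lie in $[1/d,1]\cap\Q$, and a constant $c$ such that, for all $n$, each
of the lattices $\lambda_n(L)$ and $\bigoplus_k p^{\fl{n\xi_k}}\Z_px_k$
contains $p^c$ times the other. For a $p$-adic analytic pro-$p$ group $G$
of dimension $d$ they obtained a corresponding approximation of $P_i(G)$
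for large $i$, and hence
\begin{equation}\label{eq:HKT}
 \sup_{i\in\N}\ \bigl|\log_p|G:P_i(G)|-(\xi_1+\dots+\xi_d)(i-1)\bigr|
 <\infty ;
\end{equation}
see \cite[Thm.~1.2 and Cor.~1.3]{HKT}. They deduced that the Hausdorff
spectrum of $G$ with respect to the lower $p$-series is finite. For
nilpotent and for just infinite $G$ they determined this spectrum
in~\cite{HKT2}.

The constant $c$ arises from compactness arguments and depends on $G$.
In the above formulation this cannot be avoided: the supremum in
\eqref{eq:HKT} is unbounded already on torsion-free groups of
dimension~$6$, by Example~\ref{ex:period}. Moreover, the results carry no
information about finite $p$-groups.

We show that the error becomes uniform when the basis is replaced by a
canonical chain of submodules, and we find its best value. For $r\in\N$
let $\cS_r$ denote the set of fractions in $[0,1]$ with denominator at
most $r$.

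\begin{theorem}\label{thm:module}
Let a pro-$p$ group $G$ act continuously on a $\Z_p$-module $L$ that is
generated by $r$ elements and may have torsion. For $s\in\cS_r$ put
\[
 N_s=\{x\in L\mid p^{\ce{ns}}x\in\lambda_n(L)\text{ for all }n\in\N_0\}.
\]
Then
\[
 p^{r-1}\lambda_n(L)\subseteq\sum_{s\in\cS_r}p^{\ce{ns}}N_s
 \subseteq\lambda_n(L)\qquad\text{for all }n\in\N_0 .
\]
The exponent $r-1$ is best possible for every $p$ and every $r$.
\end{theorem}

Remark~\ref{rem:recover} derives the existence of stratifications from
this. Our proof uses neither \cite{HKT} nor Lie theory, and it applies
to groups with the same exponent.

\begin{theorem}\label{thm:group}
Let $G$ be a pro-$p$ group, and let $r,j\in\N$ be such that $j\ge2r$ and
$P_j(G)$ has rank at most $r$. Then the sets
\[
 N_s=\{x\in P_j(G)\mid x^{p^{\ce{ns}}}\in P_{j+n}(G)
 \text{ for all }n\in\N_0\},\qquad s\in\cS_r,
\]
form an ascending chain of closed normal subgroups of $G$, and
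\[
 P_{j+n}(G)^{p^{r-1}}\subseteq\prod_{s\in\cS_r}N_s^{\,p^{\ce{ns}}}
 \subseteq P_{j+n}(G)\qquad\text{for all }n\in\N_0 .
\]
\end{theorem}

If $G$ has rank at most $r$, one may take $j=2r$. If $G$ is $p$-adic
analytic of dimension $d\ge1$, one may also take $r=d$ and any
sufficiently large $j$. Example~\ref{ex:sharp} shows that the exponent in
Theorem~\ref{thm:group} cannot be lowered below $r/4-1$, even for large
$j$ and $n$. We have not determined the best value between $r/4-1$ and
$r-1$.

The uniform counterpart of \eqref{eq:HKT} involves a concave function in
place of a linear one.

\begin{corollary}\label{cor:concave}
For every pro-$p$ group $G$ of rank at most $r$ there is a concave
piecewise linear function $F$ on $[0,\infty)$ with $F(0)=0$, each of
whose slopes is a sum of $r$ elements of $\cS_r$, such that
\[
 \bigl|\log_p|G:P_i(G)|-F(i)\bigr|\le3r^2\qquad\text{for all }i\in\N .
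\]
The order $r^2$ of the error is best possible.
\end{corollary}

Our second aim is to remove the error altogether. Put
\begin{equation}\label{eq:m}
 m=m(p,r)=\lcm(1,\dots,2r)\;p^{r^2+4r}\prod_{k=1}^r(p^k-1).
\end{equation}
Since $\lcm(1,\dots,2r)\le4^{2r}$, we have $m\le p^{10r^2}$.

\begin{theorem}\label{thm:exact}
Let $G$ be a pro-$p$ group of rank at most $r$. There is $i_0=O_r(m)$
such that, for every $i\ge i_0$, there are elements $y_{h,s}\in G$, for
$1\le h\le r^3$ and $s\in\cS_r$, with
\[
 P_{i+lm}(G)=\overline{\Bigl\langle\,\prod_{s\in\cS_r}
 y_{h,s}^{\,p^{lms}}\ \Big|\ 1\le h\le r^3\Bigr\rangle}
 \qquad\text{for all }l\in\N_0 .
\]
\end{theorem}

\begin{corollary}\label{cor:period}
Let $G$ be a pro-$p$ group of rank at most $r$, and put
$w_i=\log_p|P_i(G):P_{i+1}(G)|$. Then $w_{i+m}=w_i$ for all but $O_r(m)$
values of $i$. In particular, $(1-t^m)\sum_iw_it^i$ is a polynomial, and
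the difference in \eqref{eq:HKT} is eventually periodic.

For all sufficiently large $r$ and all $p$, a positive integer that is an
eventual period of $(w_i)$ for every pro-$p$ group of rank at most $r$ is
at least $p^{r^2/60}$.
\end{corollary}

Periodicity was known in irreducible situations. For a lattice $L$ that
spans a simple $\Q_pG$-module it is established, with a period depending
on $L$, in the proof of \cite[Prop.~2.3]{HKT}. For the lower central
series of insoluble just infinite $p$-adic analytic pro-$p$ groups,
compare \cite{KLP}.

Theorem~\ref{thm:module} is analogous in shape to Nachtigall's expansion
of the powers of a max-plus matrix \cite{Na,SS}. For lattices, the
smallest growth rate corresponds to an ultrametric joint spectral radius,
for which Breuillard \cite{Br} proved estimates depending only on the
dimension. Our proof starts from a linear dependence among the partial
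products of a word. This device is familiar from pumping lemmas for
weighted automata, and it also occurs in \cite{Br}. The proof of
Corollary~\ref{cor:concave} borrows the averaging formula for the
Lov\'asz extension \cite{Lo} and the exchange argument behind valuated
matroids \cite{DW}. Theorem~\ref{thm:exact} uses Shirshov's height
theorem.

\medskip

\noindent\textit{Notation.} We write $\N=\{1,2,\dots\}$ and
$\N_0=\N\cup\{0\}$, and $v_p$ is the $p$-adic valuation. We put
$\cS_r^*=\cS_r\smallsetminus\{0\}$. This set has at most $r^2$ elements,
and distinct elements of $\cS_r$ differ by at least $1/r^2$. Subgroups
are closed, generation is topological, and $Y^q$ is the subgroup
generated by the $q$th powers in $Y$. Constants implied by $O_r$ depend
on $r$ alone, not on $p$ or $G$.

\medskip

\noindent\textit{Organisation.} Section~\ref{sec:strat} contains the
proofs of Theorems~\ref{thm:module} and~\ref{thm:group} and of
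Corollary~\ref{cor:concave}. Section~\ref{sec:period} contains those of
Theorem~\ref{thm:exact} and Corollary~\ref{cor:period}. Each section ends
with the examples that give the lower bounds.

\section{Uniform stratifications of the lower
\texorpdfstring{$p$}{p}-series}\label{sec:strat}

Every normal subgroup $Y$ of a pro-$p$ group $G$ satisfies
\begin{equation}\label{eq:comm}
 [Y,P_j(G)]\subseteq\lambda_j(Y)\qquad\text{for }j\in\N .
\end{equation}
This follows by induction on $j$. Indeed, modulo $\lambda_{j+1}(Y)$ the
group $[Y,P_j(G)]$ is central of exponent dividing $p$, so that $Y$
commutes with $P_j(G)^p$. By the three subgroup lemma it also commutes
with $[P_j(G),G]$.

The following set-up covers both modules and groups. Let $U$ be a normal
subgroup of a pro-$p$ group $G$, and let $\cN$ be the set of normal
subgroups of $G$ contained in $U$. We assume that
\begin{equation}\label{eq:hyp}
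 \text{$U$ has rank at most $r$}\qquad\text{and}\qquad
 [Y,U]\subseteq\lambda_{2r}(Y)\ \text{ for all }Y\in\cN .
\end{equation}
This holds for the subgroup $U=L$ of $G\ltimes L$ in
Theorem~\ref{thm:module}. By \eqref{eq:comm} it also holds for
$U=P_j(G)$ in Theorem~\ref{thm:group}.

For $Y,Z\in\cN$ we write $Y+Z$ for $YZ$ and $p^eY$ for $Y^{p^e}$, but we
keep multiplicative notation for elements. The lattice $\cN$ satisfies
the modular law. The first lemma collects the rules for computing in it.

\begin{lemma}\label{lem:rules}
Let $Y,Z\in\cN$ and $e,e'\in\N_0$.
\begin{enumerate}
\item If $Y\subseteq Z+pY$, then $Y\subseteq Z$.
\item We have $\lambda_r(Y)\subseteq pY$ and $[Y,U]\subseteq p^2Y$. The
 group $p^eY$ consists of the $p^e$th powers in $Y$, and it is generated
 by the $p^e$th powers of any generating set of $Y$. Moreover, $pY$ is
 the Frattini subgroup of $Y$, and
 \[ p^e(p^{e'}Y)=p^{e+e'}Y,\qquad p^e(Y+Z)=p^eY+p^eZ. \]
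\item The set $\{x\in U\mid x^{p^e}\in Z\}$ belongs to $\cN$.
\item Let $K\in\N$ be such that $[Y',U]\subseteq p^{K+1}Y'$ for all
 $Y'\in\cN$, for instance $K=1$. Then
 $(xy)^{p^e}\equiv x^{p^e}y^{p^e}$ modulo $p^{e+K}Y$ for all $x\in U$
 and $y\in Y$.
\item If $x,z\in U$ and $x^{p^e}\equiv z^{p^e}$ modulo $Z$, then
 $(x^{-1}z)^{p^e}\in Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A non-trivial pro-$p$ group is not generated by its $p$th powers.
Apply this to $YZ/Z$.

(2) The Frattini quotient of $Y$ has order at most $p^r$. Hence
\[
 \lambda_r(Y)\subseteq pY+[Y,Y]\subseteq pY+\lambda_{r+1}(Y).
\]
Thus the series $\lambda_n(Y)$ is constant modulo $pY$ for $n\ge r$. As
$G/pY$ is a pro-$p$ group, this forces $\lambda_r(Y)\subseteq pY$.
Applying this twice gives $[Y,U]\subseteq p(pY)$. So $Y$ is powerful if
$p$ is odd. For $p=2$ put $Y_1=2Y$ and $Y_2=2Y_1$. Since $Y_1$ is
generated by squares,
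$Y_2\subseteq4Y+[Y_1,Y_1]\subseteq4Y+2Y_2$. By (1) we get
$Y_2\subseteq4Y$, and again $Y$ is powerful. The remaining claims follow
from the standard properties of finitely generated powerful groups in
\cite[Thm.~3.6]{DDMS}.

(3) If $x^{p^e},y^{p^e}\in Z$, then the normal closure $Y'$ of
$\{x,y\}$ in $G$ satisfies $p^eY'\subseteq Z$, by (2). So the set is a
subgroup. It is clearly closed and normal.

(4) By the Hall--Petrescu formula \cite[App.~A]{DDMS}, the two sides
differ by a product of $\binom{p^e}{k}$th powers of elements of
$\gamma_k(\langle x,y\rangle)\subseteq p^{(K+1)(k-1)}Y$, for
$2\le k\le p^e$. Now use $v_p\binom{p^e}{k}=e-v_p(k)\ge e-(k-1)$.

(5) Let $Y'$ be the normal closure of $y=x^{-1}z$ in $G$. By (4) we have
$y^{p^e}\in Z+p^{e+1}Y'$. Hence $p^eY'\subseteq Z+p^{e+1}Y'$ by (2), and
(1) applies.
\end{proof}

Now fix $X\in\cN$. For $n\in\N_0$ and $s\in\cS_r$ put
\begin{equation}\label{eq:defs}
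\begin{gathered}
 M_n=\lambda_n(X),\qquad
 N_s=\{x\in X\mid x^{p^{\ce{is}}}\in M_i\text{ for all }i\in\N_0\},\\
 Q_n=\sum_{s\in\cS_r}p^{\ce{ns}}N_s .
\end{gathered}
\end{equation}
The $N_s$ belong to $\cN$ and increase with $s$. We have $N_0=1$, and
$N_1=X$ because $pM_n\subseteq M_{n+1}$. By definition
$Q_n\subseteq M_n$, and our task is to prove $p^{r-1}M_n\subseteq Q_n$.

We begin by comparing one term of the series with its $r$ predecessors
and its $r$ successors. For $s\in\cS_r$ with $s<1$ we have $rs\le r-1$,
so that we may define
\[
 D_s(k)=\sum_{j=1}^rp^{\,r-1-\fl{js}}M_{k+j}\subseteq M_{k+r-1}
 \qquad\text{for }k\in\N_0 .
\]

\begin{lemma}\label{lem:pump}
Let $s\in\cS_r$ with $s<1$, and let $k\ge r$. Then
\[
 p^{r-1}M_k\subseteq\sum_{j=1}^rp^{\,r+\fl{js}}M_{k-j}+D_s(k).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:hyp}, the group $V=M_{k-r}/M_{k+r}$ is abelian and generated
by $r$ elements. We write it additively, as a $\Z_pG$-module. The image
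of $M_{k-r+i}$ in $V$ is $V\aug^i$. So $M_k$ is generated by elements $y$
whose image in $V$ has the form $xa_1\cdots a_r$, with $x\in V$ and
$a_1,\dots,a_r\in\aug$. By Lemma~\ref{lem:rules}(2) it suffices to show
that $y^{p^{r-1}}$ lies in the right-hand side for every such $y$.

The $r+1$ elements $x_h=xa_1\cdots a_h$, $0\le h\le r$, satisfy a
relation $\sum_hc_hx_h=0$ with coefficients $c_h\in\Z_p$, one of which is
a unit. Let $i$ be the least index that minimises $v_p(c_i)+is$, and put
$v=v_p(c_i)$. Then $v\le\fl{rs}$. Moreover, for $j\ge1$ and indices in
range,
\begin{equation}\label{eq:val}
 v_p(c_{i-j})\ge v+\fl{js}+1,\qquad v_p(c_{i+j})\ge v-\fl{js}.
\end{equation}
Multiply the relation by $a_{i+1}\cdots a_r$. The element
$x_ha_{i+1}\cdots a_r$ lies in the image of $M_{k+h-i}$, and for $h=i$ it
is the image of $y$. Therefore
\[
 y^{p^v}\in M_{k+r}+\sum_{h\ne i,\ c_h\ne0}p^{v_p(c_h)}M_{k+h-i}.
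\]
Raise this to the power $p^{r-1-v}$, and use $v\le\fl{rs}$ and
\eqref{eq:val}.
\end{proof}

We have to iterate this lemma in both directions without accumulating
factors $p^{r-1}$. Roots need not be unique, so we keep track of them. A
\emph{root chain} of length $e$ for $x\in U$ is a sequence
$x=x_0,x_1,\dots,x_e$ in $U$ with $x_{h+1}^{\,p}=x_h$ for all $h<e$. For
$s\in\cS_r$ and $n\in\N_0$, let $A_s(n)$ be the set of $x\in U$ that have
a root chain of length $\ce{ns}$ with
\[
 x_{\ce{js}}\in M_{n-j}\qquad\text{for }0\le j\le n .
\]
Such a chain satisfies $x_h\in M_{n-j}$ whenever $h\le\ce{js}$. We also
put
\[
 B_s(n)=\{x\in U\mid x^{p^{\fl{js}}}\in M_{n+j}\text{ for all }j\in\N_0\}.
\]
By Lemma~\ref{lem:rules}(2) and (3), both sets belong to $\cN$. The
groups $A_s(n)$ decrease with $s$, the groups $B_s(n)$ increase with $s$,
and $A_0(n)=B_1(n)=M_n$. Furthermore,
\begin{equation}\label{eq:AB}
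 A_s(n)\cap B_s(n)\subseteq p^{\ce{ns}}N_s .
\end{equation}
Indeed, let $x$ lie in the intersection, and let $y$ be the last term of
a root chain as above. Then the $p^{\ce{ns}+\fl{(i-n)s}}$th power of $y$
lies in $M_i$ for every $i\in\N_0$. Since
$\ce{ns}+\fl{(i-n)s}\le\ce{is}$, we get $y\in N_s$.

In the next two lemmas, $s<s'$ are consecutive elements of $\cS_r$. We
use this in the following form:
\begin{equation}\label{eq:farey}
 \text{if $1\le j\le r$ and $e$ is an integer with $e>js$, then
 $e\ge\ce{js'}$.}
\end{equation}

\begin{lemma}\label{lem:back}
For every $k\in\N_0$ we have $p^{r-1}M_k\subseteq A_{s'}(k)+D_s(k)$.
\end{lemma}

\begin{proof}
We use induction on $k$. If $k\le r-1$, then every element of
$p^{r-1}M_k$ has a root chain of length $r-1\ge\ce{ks'}$ inside $M_k$,
and so lies in $A_{s'}(k)$.

Let $k\ge r$ and $1\le j\le r$. Both $p^{r-1}M_{k-j}$ and $D_s(k-j)$ lie
in $M_{k-j+r-1}\subseteq M_{k-1}$. So the induction hypothesis and the
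modular law give
\begin{equation}\label{eq:ind}
 p^{r-1}M_{k-j}\subseteq\bigl(A_{s'}(k-j)\cap M_{k-1}\bigr)+D_s(k-j).
\end{equation}

Let $e$ be an integer with $e>js$. We first check that
\begin{equation}\label{eq:extend}
 p^e\bigl(A_{s'}(k-j)\cap M_{k-1}\bigr)\subseteq A_{s'}(k).
\end{equation}
Take $y$ in the intersection, with a root chain $(y_h)$ as in the
definition of $A_{s'}(k-j)$. Putting $y^{p^e},\dots,y^p$ in front of it
gives a root chain $(x_h)$ for $y^{p^e}$. By \eqref{eq:farey} its length
is at least $\ce{ks'}$. We have $x_0\in pM_{k-1}\subseteq M_k$. For
$1\le i\le j$ we have $\ce{is'}\le e$, so $x_{\ce{is'}}$ is a power of
$y\in M_{k-1}\subseteq M_{k-i}$. For $j<i\le k$ we have
$\ce{is'}\le e+\ce{(i-j)s'}$, so $x_{\ce{is'}}$ is a power of
$y_{\ce{(i-j)s'}}\in M_{k-i}$. This proves \eqref{eq:extend}.

Next we show, by induction on $j\in\{1,\dots,r\}$, that
\begin{equation}\label{eq:elim}
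 p^{r-1+e}M_{k-j}\subseteq A_{s'}(k)+D_s(k)+p^rM_k
 \qquad\text{for all integers }e>js .
\end{equation}
By \eqref{eq:ind} and \eqref{eq:extend}, we need only consider the groups
\[
 p^{\,r-1+e-\fl{hs}}M_{k-j+h},\qquad1\le h\le r .
\]
Here $e-\fl{hs}>(j-h)s$. For $h<j$ the induction on $j$ applies. For
$h=j$ the group lies in $p^rM_k$. For $h>j$ we have
$e-\fl{hs}\ge-\fl{(h-j)s}$, so the group lies in $D_s(k)$. This proves
\eqref{eq:elim}.

Lemma~\ref{lem:pump} and \eqref{eq:elim}, with $e=\fl{js}+1$, yield
$p^{r-1}M_k\subseteq A_{s'}(k)+D_s(k)+p^rM_k$. By
Lemma~\ref{lem:rules}(1) the last summand can be dropped.
\end{proof}

\begin{lemma}\label{lem:forward}
For every $n\in\N_0$ we have $p^{r-1}M_n\subseteq A_{s'}(n)+B_s(n)$.
\end{lemma}

\begin{proof}
For $l\ge n$ put $e_l=\fl{(l-n)s}$, so that
\begin{equation}\label{eq:el}
 e_l+\fl{js}\le e_{l+j}\le e_l+\ce{js}\qquad\text{for }j\in\N_0 .
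\end{equation}
Define
\[
 W_l=\sum_{h=l}^{l+r-1}p^{\,r-1+e_l-e_h}M_h,\qquad
 W_l'=\sum_{h=l+1}^{l+r}p^{\,r-1+e_l-e_h}M_h .
\]
The exponents are non-negative, by \eqref{eq:el} and $rs\le r-1$. We have
$W_l\subseteq M_l$ and $p^{e_{l+1}-e_l}W_l'=W_{l+1}$. Also
$D_s(l)\subseteq W_l'$ by \eqref{eq:el}, so Lemma~\ref{lem:back} gives
$W_l\subseteq A_{s'}(l)+W_l'$. Consider the following members of $\cN$:
\[
 B^l=\{x\in U\mid x^{p^{e_i}}\in M_i\text{ for }n\le i\le l\},\qquad
 C^l=\{x\in B^l\mid x^{p^{e_l}}\in W_l\}.
\]
We claim that $C^l\subseteq A_{s'}(n)+C^{l+1}$.

Let $x\in C^l$. Then $x^{p^{e_l}}\equiv z$ modulo $W_l'$ for some
$z\in A_{s'}(l)$. Choose a root chain $(z_h)$ as in the definition of
$A_{s'}(l)$, and put $a=z_{e_l}$. For $0\le j\le n$ we have
$e_l+\ce{js'}\le\ce{(l-n+j)s'}$, and hence
$z_{e_l+\ce{js'}}\in M_{n-j}$. Thus $a\in A_{s'}(n)$. For $n\le i\le l$
we have $e_l-e_i\le\ce{(l-i)s'}$, and hence
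$a^{p^{e_i}}=z_{e_l-e_i}\in M_i$. Thus $a\in B^l$, and $y=a^{-1}x$ lies
in $B^l$ too. Since $a^{p^{e_l}}=z$, Lemma~\ref{lem:rules}(5) gives
$y^{p^{e_l}}\in W_l'$. It follows that
$y^{p^{e_{l+1}}}\in W_{l+1}\subseteq M_{l+1}$. So $y\in C^{l+1}$, which
proves the claim.

As $p^{r-1}M_n\subseteq C^n$, we conclude that
$p^{r-1}M_n\subseteq A_{s'}(n)+B^l$ for all $l\ge n$. The groups $B^l$
descend and intersect in $B_s(n)$. The lemma follows by compactness.
\end{proof}

\begin{proposition}\label{pro:main}
Assume \eqref{eq:hyp}, and let $X\in\cN$. In the notation
\eqref{eq:defs},
\[
 p^{r-1}M_n\subseteq Q_n\subseteq M_n\qquad\text{for all }n\in\N_0 .
\]
\end{proposition}

\begin{proof}
Fix $n$, and write $A_s=A_s(n)$, $B_s=B_s(n)$ and
$E_s=\sum_{t<s}(A_t\cap B_t)$, with $t$ running over $\cS_r$. We show
that $p^{r-1}M_n\subseteq A_s+E_s$ for all $s\in\cS_r$. For $s=0$ this
holds because $A_0=M_n$. Suppose that it holds for $s$, and let $s'$ be
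the successor of $s$. We have $A_{s'}\subseteq A_s$ and
$E_s\subseteq B_s$. So Lemma~\ref{lem:forward} and two applications of
the modular law give
\[
 p^{r-1}M_n\subseteq(A_s+E_s)\cap(A_{s'}+B_s)
 =A_{s'}+E_s+(A_s\cap B_s)=A_{s'}+E_{s'} .
\]
Finally $A_1=A_1\cap B_1$. Hence
$p^{r-1}M_n\subseteq\sum_s(A_s\cap B_s)\subseteq Q_n$, by \eqref{eq:AB}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:module} and~\ref{thm:group}]
Apply Proposition~\ref{pro:main} with $X=U=L$ and with $X=U=P_j(G)$,
respectively. The optimality of $r-1$ for modules is shown in
Example~\ref{ex:sharp}(a).
\end{proof}

\begin{remark}\label{rem:recover}
Let $L$ be a lattice of dimension $d=r$, and put
$\widetilde N_s=L\cap\Q_pN_s$. Choose a basis $x_1,\dots,x_d$ of $L$
adapted to this flag of direct summands, and let $\xi_k$ be the least $s$
with $x_k\in\widetilde N_s$. Then
\[
 \sum_sp^{\ce{ns}}\widetilde N_s=\bigoplus_{k=1}^dp^{\ce{n\xi_k}}\Z_px_k .
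\]
If $p^{c_0}\widetilde N_s\subseteq N_s$ for all $s$, then
Theorem~\ref{thm:module} yields a stratification in the sense of
\cite{HKT}, with constant $c=c_0+d$. Thus the dependence of $c$ on the
action is accounted for by the finite groups $\widetilde N_s/N_s$.
\end{remark}

We turn to indices, still in the setting of Proposition~\ref{pro:main}.
For a tuple $u=(u_s)_{s\in\cS_r^*}$ of non-negative integers put
$Q(u)=\sum_sp^{u_s}N_s$ and $f(u)=\log_p|X:Q(u)|$. This is finite because
$N_1=X$. For real $t\ge0$ define
\begin{equation}\label{eq:F}
 F(t)=\int_0^1f\bigl((\ce{ts-\theta})_{s}\bigr)\,d\theta .
\end{equation}

Locally, $F$ can be computed by linear algebra. Suppose that
$Q(u)/p^KQ(u)$ is abelian, and let $J$ be an interval such that
$u_s\le ts\le u_s+K$ for all $t\in J$ and $s\in\cS_r^*$. Choose an
epimorphism $\Z_p^r\to Q(u)/p^KQ(u)$ and a basis $z_{0,1},\dots,z_{0,r}$
of its kernel. For $s\in\cS_r^*$ choose generators
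$x_{s,1},\dots,x_{s,r}$ of $N_s$, and let $z_{s,i}\in\Z_p^r$ map to the
class of $x_{s,i}^{\,p^{u_s}}$. Put $u_0=0$. For an index
$\alpha=(s,i)$, with $s\in\cS_r$ and $1\le i\le r$, put
$e_\alpha(t)=ts-u_s$. For every set $I$ of $r$ indices such that the
$z_\alpha$, $\alpha\in I$, are linearly independent, define the affine
function
\[
 F_I(t)=f(u)+v_p\bigl(\det(z_\alpha)_{\alpha\in I}\bigr)
 +\sum_{\alpha\in I}e_\alpha(t).
\]

\begin{lemma}\label{lem:local}
For $t\in J$ we have $F(t)=\min_IF_I(t)$. Suppose that $I$ attains the
minimum at $t$, and write
$z_\beta=\sum_{\alpha\in I}\gamma_{\beta\alpha}z_\alpha$ with
$\gamma_{\beta\alpha}\in\Q_p$. Then
\begin{equation}\label{eq:cramer}
 v_p(\gamma_{\beta\alpha})+e_\beta(t)-e_\alpha(t)\ge0
 \qquad\text{for all $\beta$ and all }\alpha\in I .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:cramer} we may assume that $\beta\notin I$ and
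$\gamma_{\beta\alpha}\ne0$. By Cramer's rule the left-hand side equals
$F_{I'}(t)-F_I(t)\ge0$, where $I'$ is $I$ with $\alpha$ replaced by
$\beta$.

Let $0\le\theta<1$. The preimage in $\Z_p^r$ of
$Q((\ce{ts-\theta})_s)/p^KQ(u)$ is spanned by all the vectors
$p^{\ce{e_\alpha(t)-\theta}}z_\alpha$. As valuations of non-zero elements
of $\Q_p$ are integers, \eqref{eq:cramer} stays true when every $e(t)$ is
replaced by $\ce{e(t)-\theta}$. So the vectors with $\alpha\in I$ form a
basis of this preimage, and
\[
 f\bigl((\ce{ts-\theta})_s\bigr)
 =f(u)+v_p\bigl(\det(z_\alpha)_{\alpha\in I}\bigr)
 +\sum_{\alpha\in I}\ce{e_\alpha(t)-\theta}.
\]
Since $\int_0^1\ce{e-\theta}\,d\theta=e$, integration gives
$F(t)=F_I(t)$.
\end{proof}

\begin{proposition}\label{pro:concave}
The function $F$ is concave and piecewise linear, $F(0)=0$, and each
slope of $F$ is a sum of $r$ elements of $\cS_r$. For all $n\in\N_0$,
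\[
 -r\le F(n)-\log_p|X:M_n|\le r(r-1).
\]
\end{proposition}

\begin{proof}
Clearly $F(0)=f(0)=0$. By Lemma~\ref{lem:rules}(2), we can apply
Lemma~\ref{lem:local} with $K=2$ and any $u$. Near $t_0>0$ take
$u_s=\ce{t_0s}-1$, and near $0$ take $u=0$. This shows that $F$ is
locally a minimum of finitely many affine functions with slopes as
stated. Hence $F$ is concave. It has finitely many pieces, because there
are finitely many possible slopes.

For $0\le\theta<1$ the group $Y=Q((\ce{ns-\theta})_s)$ satisfies
$pY\subseteq Q_n\subseteq Y$. Therefore
$0\le\log_p|X:Q_n|-F(n)\le r$. By Proposition~\ref{pro:main} we also have
$0\le\log_p|M_n:Q_n|\le r(r-1)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:concave}]
Take $X=U=P_{2r}(G)$. Then
\[
 \log_p|G:P_i(G)|-\log_p|X:M_i|
 =\log_p|G:X|-\log_p|P_i(G):P_{i+2r}(G)| ,
\]
and both logarithms on the right lie in $[0,2r^2]$. Now apply
Proposition~\ref{pro:concave}. The lower bound for the error is in
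Example~\ref{ex:sharp}(a).
\end{proof}

For the examples we note that, if a pro-$p$ group $A$ acts on a finitely
generated $\Z_p$-module $L$, then
\begin{equation}\label{eq:semi}
 P_{n+1}(A\ltimes L)=P_{n+1}(A)\ltimes\lambda_n(L)
 \qquad\text{for }n\in\N_0 .
\end{equation}
This follows by induction. Indeed, by \eqref{eq:comm}, the subgroup
$P_{n+2}(A)\ltimes\lambda_{n+1}(L)$ is normal, and modulo it both
$P_{n+1}(A)$ and $\lambda_n(L)$ are central of exponent dividing $p$.

\begin{example}\label{ex:sharp}
Let $L$ be a lattice with basis $e_1,\dots,e_d$. Let a generator $g$ of
$\Z_p$ act on $L$ as $1+x$, with $x$ as specified below. The group
$G=\Z_p\ltimes L$ has rank at most $d+1$.

\smallskip

(a) Let $e_ix=e_{i+1}$ for $i<d$ and $e_dx=0$. Then
\[
 \lambda_n(L)=\bigoplus_{i=1}^dp^{\max\{0,\,n-i+1\}}\Z_pe_i .
\]
For a real number $s\in[0,1)$, no non-zero $y\in L$ satisfies
$p^{\ce{ns}}y\in\lambda_n(L)$ for all $n$. So for $r=d$ the sum in
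Theorem~\ref{thm:module} is $p^nL$, and no other choice of submodules or
of slopes in $[0,1]$ makes it larger. For $n\ge r-1$ it contains
$p^c\lambda_n(L)$ only if $c\ge r-1$.

For $d=2k$ and $0\le n\le2k$, equation \eqref{eq:semi} gives
$\log_p|G:P_{n+1}(G)|=n+n(n+1)/2$. The mean of the values at $n=0$ and
$n=2k$ exceeds the value at $n=k$ by $k^2/2$. So every concave function
misses one of these three values by at least $k^2/4$.

\smallskip

(b) Let $r\ge3$, $k=\fl{(r-1)/2}$ and $d=2k$. Reading indices modulo
$2k$, let $e_ix=pe_{i+1}$ for $1\le i\le k$ and $e_ix=e_{i+1}$ for
$k<i\le2k$. Then $pL\subseteq Lx$, so that $\lambda_n(L)=Lx^n$, and
$x^{2k}=p^k$. Let $\beta(n)$ be the least valuation of the
$e_{k+1}$-coordinate on $Lx^n$. Then $\beta(n)-n/2$ equals $0$ for
$n\equiv0$ and equals $k/2$ for $n\equiv k$ modulo $2k$.

Fix $j\ge2r$ and consider the subgroups $N_s$ of Theorem~\ref{thm:group}.
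By \eqref{eq:semi} we have $N_s\subseteq L$ for $s<1$, and $N_s$ is
trivial for $s<1/2$. By Lemma~\ref{lem:rules}(2), the group $p^nN_1$ is
generated by $g^{p^{j-1+n}}$ and $p^nLx^{j-1}$. Hence
\[
 Q_n\cap L=p^nLx^{j-1}+\sum_{1/2\le s<1}p^{\ce{ns}}N_s .
\]
Suppose that the theorem holds with exponent $c$ in place of $r-1$, for
all large $n$. Then $p^cLx^{j-1+n}\subseteq Q_n\cap L\subseteq Lx^{j-1+n}$.
We compare $e_{k+1}$-coordinates. For large $n$, the summands of slope
greater than $1/2$ contribute only valuations above $\beta(j-1+n)+c$. So
there is a constant $\beta_0$ with
\[
 \beta(j-1+n)\le\ce{n/2}+\beta_0\le\beta(j-1+n)+c
\]
for all large $n$. This forces $c\ge(k-1)/2\ge r/4-1$.
\end{example}

\section{Periodicity of the lower
\texorpdfstring{$p$}{p}-series}\label{sec:period}

We fix $r\in\N$ and put
\begin{gather*}
 b=\lcm(1,\dots,2r),\qquad c=r^2,\qquad E=r^2+3r,\qquad q=rE,\\
 \omega=p^{E+r}\prod_{k=1}^r(p^k-1),
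\end{gather*}
so that $m=b\omega$. We need two facts about matrices.

\begin{lemma}\label{lem:matrix}
Let $V$ be a square matrix of size at most $r$ over $\Q_p$ such that
$p^{r-1}V^i$ has entries in $\Z_p$ for $0\le i\le r^2$. Then all entries
of $V^{q+\omega}-V^q$ have valuation at least $E-(r-1)$.
\end{lemma}

\begin{proof}
Every non-zero eigenvalue $\mu$ of $V$ satisfies
$r^2v_p(\mu)\ge-(r-1)$, so $v_p(\mu)>-1/r$. As $v_p(\mu)$ is rational
with denominator at most $r$, it is non-negative. Hence the
characteristic polynomial $\chi$ of $V$ lies in $\Z_p[t]$.

Let $R$ be a local factor of the finite ring $\Z_p[t]/(p^E,\chi)$, with
maximal ideal $\mathfrak m$. Since $\dim_{\F_p}R/pR\le r$, the residue
field has degree at most $r$, and $\mathfrak m^r\subseteq pR$. If
$t\in\mathfrak m$, then $t^q=0$ in $R$. Otherwise $t^\omega=1$ in $R$,
because $(1+\mathfrak m)^{p^r}\subseteq1+pR$ and $(1+pR)^{p^E}=1$. Thus
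$t^{q+\omega}-t^q\in(p^E,\chi)$, and
$V^{q+\omega}-V^q\in p^E\sum_{i<r}\Z_pV^i$.
\end{proof}

The second fact rests on Shirshov's height theorem \cite{Sh} (see also
\cite{BK}), which we use in the following form. Given $n$ and the size of
a finite alphabet, there is $h$ such that, in any ring satisfying the
standard identity of degree $n$, every word in the given letters is a
$\Z$-linear combination of words of the same length of the form
$v_1^{k_1}\cdots v_h^{k_h}$, where each $v_i$ has length at most $n$.

By the Amitsur--Levitzki theorem \cite{AL}, this applies with $n=2r$ to
products of matrix rings of sizes at most $r$ over $\Z_p$. Every length
between $1$ and $2r$ divides $b$. So there is a multiple $k_0\ge r^2$ of
$b$, depending only on $r$, with the following property.
\begin{enumerate}
\item[(S)] In such a product of matrix rings, every word of length
 $k\ge k_0$ in $r+1$ given elements is a $\Z$-linear combination of words
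 $w_1u^qw_2$ of length $k$ in which $u$ has length $b$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put
\[
 H=k_0+\bigl(r^3(c+r)+1\bigr)m+c+1,\qquad j=r(H+1),\qquad X=U=P_j(G),
\]
and use the notation \eqref{eq:defs}. Note that $H=O_r(m)$. By
\eqref{eq:comm} and Lemma~\ref{lem:rules}(2), we have
$[Y,U]\subseteq p^{H+1}Y$ for all $Y\in\cN$. So $Y/p^HY$ is abelian. By
Lemma~\ref{lem:rules}(4), the map $y\mapsto y^{p^e}$ induces an
epimorphism of $\Z_pG$-modules $Y/p^HY\to p^eY/p^{e+H}Y$. Moreover,
$M_{n+c}\subseteq p^rM_n$ by Lemma~\ref{lem:rules}(2), so that
Proposition~\ref{pro:main} gives
\begin{equation}\label{eq:sandwich}
 p^cQ_n\subseteq M_{n+c}\subseteq Q_n\qquad\text{for all }n\in\N_0 .
\end{equation}

\smallskip

\emph{Step 1: a finite module that maps onto the sections
$Q_n/p^HQ_n$.} For $s\in\cS_r^*$ let $s^-$ be its predecessor in $\cS_r$,
and put $\bar N_s=N_s/N_{s^-}$. The integers
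$\log_p|\bar N_s^{\,p^e}:\bar N_s^{\,p^{e+1}}|$ are at most $r$ and do
not increase with $e$. Taken over all $s$, they drop at most $r^3$ times.
So there is $a\le r^3H$ such that each of them is constant for
$a\le e<a+H$. Then
\[
 \Omega_s=\bar N_s^{\,p^a}/\bar N_s^{\,p^{a+H}}
\]
is a $\Z_pG$-module that is free of rank at most $r$ over $\Z/p^H\Z$. We
regard it as a quotient of $N_s$ via $x\mapsto x^{p^a}$, and put
$\Omega=\bigoplus_{s\in\cS_r^*}\Omega_s$.

Let $n_1$ be the least multiple of $b$ with $n_1\ge r^2(a+H)$, and let
$n\ge n_1$ be a multiple of $b$. Then $ns-a\ge ns^-+H$. So every $x$ in
the kernel of $N_s\to\Omega_s$ satisfies
\[
 x^{p^{ns}}\in p^{ns+H}N_s+p^{ns-a}N_{s^-}\subseteq p^HQ_n .
\]
Hence the map $(x_s)_s\mapsto\prod_sx_s^{\,p^{ns}}$ on $\prod_sN_s$
induces an epimorphism of $\Z_pG$-modules
\[
 \ev_n\colon\Omega\to Q_n/p^HQ_n .
\]

Now apply Proposition~\ref{pro:main} to $N_s$ in place of $X$. The
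subgroup that \eqref{eq:defs} attaches to $N_s$ and a slope $t\in\cS_r$
lies in $N_s\cap N_t$. Therefore
$p^{r-1}\lambda_k(N_s)\subseteq N_{s^-}+p^{\ce{ks}}N_s$, and so
\begin{equation}\label{eq:pure}
 p^{r-1}\Omega_s\aug^k\subseteq p^{\ce{ks}}\Omega_s
 \qquad\text{for all }k\in\N_0 .
\end{equation}

\smallskip

\emph{Step 2: periodicity in $\Omega$.} Let $T$ be the preimage of
$M_{n_1+c}/p^HQ_{n_1}$ under $\ev_{n_1}$. Choose generators
$g_1,\dots,g_r$ of $G$. Then $T\aug^k=\sum_wTw$, where $w$ runs over the
words of length $k$ in the letters $p,g_1-1,\dots,g_r-1$. Choose a basis
of each $\Omega_s$, and lift the matrices of these letters to $\Z_p$. By
\eqref{eq:pure}, for a word of length $k\le H$ the entries of the
resulting matrix on $\Omega_s$ have valuation at least $ks-(r-1)$.

Let $\Delta$ be the endomorphism of $\Omega$ that multiplies $\Omega_s$
by $p^{ms}$. For the integers $k=k_0+\nu m$ with
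$0\le\nu\le r^3(c+r)+1$ put
\[
 Y_k=\bigoplus_sp^{ks-r+1}\Omega_s,\qquad
 Z_k=\bigoplus_sp^{ks+c+1}\Omega_s .
\]
All exponents here lie between $0$ and $H$. We have
$T\aug^k\subseteq Y_k$ and $|Y_k:Z_k|\le p^{r^3(c+r)}$. For
$\nu\le r^3(c+r)$, the map $\Delta$ sends $Z_k$ onto $Z_{k+m}$ and
induces an isomorphism $Y_k/Z_k\to Y_{k+m}/Z_{k+m}$. We claim that for
these $\nu$,
\begin{equation}\label{eq:mono}
 T\aug^k\Delta\subseteq T\aug^{k+m}+Z_{k+m}.
\end{equation}

By (S) it suffices to treat $Tw\Delta$ for a word $w=w_1u^qw_2$ of length
$k$, where $u$ has length $b$. The word $w'=w_1u^{q+\omega}w_2$ has
length $k+m$. Fix $s$, and identify words with their lifted matrices on
$\Omega_s$. Since $r^2b\le m\le H$, Lemma~\ref{lem:matrix} applies to
$V=p^{-bs}u$. So the entries of
\[
 w'-p^{ms}w=p^{(q+\omega)bs}\,w_1\,(V^{q+\omega}-V^q)\,w_2
\]
have valuation at least $(k+m)s+E-3(r-1)\ge(k+m)s+c+1$. Thus
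$Tw\Delta\subseteq Tw'+Z_{k+m}$, which proves \eqref{eq:mono}.

It follows that the order of the image of $T\aug^k$ in $Y_k/Z_k$ does not
decrease with $\nu$. This order has at most $r^3(c+r)+1$ possible values,
so it is the same for two consecutive values of $\nu$. We fix the
corresponding $k$ and put $S=T\aug^k$. Then
\begin{equation}\label{eq:stable}
 S\Delta+Z_{k+m}=S\aug^m+Z_{k+m}\qquad\text{and}\qquad k+m+c+1\le H .
\end{equation}

\smallskip

\emph{Step 3: return to the group.} Let $n=n_1+lm$ with $l\in\N_0$, and
let $0\le i\le m$. By \eqref{eq:sandwich} and \eqref{eq:stable}, the
group $p^HQ_n$ lies in the Frattini subgroup $pM_{n+c+k+i}$ of
$M_{n+c+k+i}$. We prove by induction on $l$ that
\begin{equation}\label{eq:model}
 \ev_n(S\aug^i)=M_{n+c+k+i}/p^HQ_n\qquad\text{for }0\le i\le m .
\end{equation}
For each $l$, the case $i=0$ implies the others. For $l=0$ the claim
follows from the definition of $T$.

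Suppose that \eqref{eq:model} holds for $n$, and put $Y=M_{n+c+k+m}$.
Then $\ev_n(Z_{k+m})$ is the image of $p^{c+1}Q_{n+k+m}$, which lies in
$pY$ by \eqref{eq:sandwich}. Applying $\ev_n$ to \eqref{eq:stable}, we
see that $\ev_n(S\Delta)$ lies in $Y/p^HQ_n$ and maps onto $Y/pY$. The
elements of $\ev_n(S\Delta)$ are represented by the products
$\prod_sx_s^{\,p^{(n+m)s}}$, where $(x_s)_s\in\prod_sN_s$ represents an
element of $S$. So these products generate $Y$. The same products
represent the elements of $\ev_{n+m}(S)$. Hence
$\ev_{n+m}(S)=Y/p^HQ_{n+m}$, which completes the induction.

Put $i_0=j+n_1+c+k=O_r(m)$. Given $i\ge i_0$, write $i=i_0+l_0m+i'$ with
$0\le i'<m$. The abelian group $S\aug^{i'}\subseteq\Omega$ is generated
by $r^3$ elements. Let $(x_{h,s})_s\in\prod_sN_s$, for $1\le h\le r^3$,
represent them, and put
\[
 y_{h,0}=1,\qquad y_{h,s}=x_{h,s}^{\,p^{(n_1+l_0m)s}}
 \quad\text{for }s\in\cS_r^* .
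\]
By \eqref{eq:model} with $n=n_1+(l_0+l)m$, the products
$\prod_sy_{h,s}^{\,p^{lms}}$ lie in $P_{i+lm}(G)=M_{n+c+k+i'}$ and
generate it modulo its Frattini subgroup. So they generate $P_{i+lm}(G)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:period}]
We keep the notation of the last proof. Call $l\in\N_0$ \emph{good} if
$\ev_n$ and $\ev_{n+m}$ have the same kernel, where $n=n_1+lm$. If $l$ is
good, then \eqref{eq:model} shows that $w_{i+m}=w_i$ for
$i_0+lm\le i<i_0+(l+1)m$. So it suffices to prove that all but $O_r(1)$
values of $l$ are good.

Let $F$ be the function \eqref{eq:F} attached to $X$. By
Proposition~\ref{pro:concave} it is concave, with slopes in
$\frac1b\Z\cap[0,r]$, so it has at most $rb$ corners. Put
\[
 K=2r^2H+m+1,\qquad J=[\,n-r^2H,\ n+m+r^2H\,].
\]
Since $H=O_r(m)$, all but $O_r(1)$ values of $l$ have the property that
$n\ge r^2(H+K)$ and $F$ is affine on $J$. We show that these $l$ are
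good.

Put $u_s=\fl{(n-r^2H)s}\ge rK$ for $s\in\cS_r^*$. Then
$Q(u)\subseteq P_{rK}(G)$. So $Q(u)/p^KQ(u)$ is abelian, by
\eqref{eq:comm} and Lemma~\ref{lem:rules}(2). Thus
Lemma~\ref{lem:local} applies to $u$, $K$ and $J$, and we use its
notation. Choose $I$ with $F_I(n)=F(n)$. The affine function $F_I-F$ is
non-negative on $J$ and vanishes at an interior point. Hence it vanishes
on $J$, and \eqref{eq:cramer} holds for all $t\in J$.

For $t\in\{n,n+m\}$ let $\Lambda_t$ be the lattice spanned by all vectors
$z_\alpha(t)=p^{e_\alpha(t)}z_\alpha$. Those with $\alpha\in I$ form a
basis. In this basis $z_\beta(t)$ has the coordinates
$\gamma_{\beta\alpha}p^{e_\beta(t)-e_\alpha(t)}$. If $\alpha$ and $\beta$
belong to the same $s\in\cS_r$, this coordinate does not depend on $t$.
If they do not, and $\gamma_{\beta\alpha}\ne0$, then the left-hand side
of \eqref{eq:cramer} is a non-negative affine function on $J$ whose slope
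has absolute value at least $1/r^2$. So the coordinate is divisible by
$p^H$, both for $t=n$ and for $t=n+m$.

Consequently there is an isomorphism
$\Lambda_n/p^H\Lambda_n\to\Lambda_{n+m}/p^H\Lambda_{n+m}$ that sends
$z_\beta(n)$ to $z_\beta(n+m)$ for every index $\beta$. For
$t\in\{n,n+m\}$ we have $p^KQ(u)\subseteq p^HQ_t$. So $Q_t/p^HQ_t$ is the
quotient of $\Lambda_t/p^H\Lambda_t$ by the span of the vectors
$z_{0,i}(t)=z_{0,i}$. We obtain an isomorphism
\[
 \psi\colon Q_n/p^HQ_n\to Q_{n+m}/p^HQ_{n+m}
\]
that sends the class of $x^{p^{ns}}$ to that of $x^{p^{(n+m)s}}$, for
each of the chosen generators $x$ of $N_s$. Thus
$\psi\circ\ev_n=\ev_{n+m}$, and $l$ is good.

It remains to prove the lower bound. Let $m'$ be an eventual period for
all pro-$p$ groups of rank at most $r$, and put $\kappa=\fl{(r-2)/4}$. By
Example~\ref{ex:period} below, $(p^k-1)/(p-1)$ divides $m'$ for
$1\le k\le\kappa$. For $k\ge3$ let $d_k$ be the largest divisor of
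$p^k-1$ that is coprime to $p^i-1$ for all $1\le i<k$. The $d_k$ are
pairwise coprime, and they divide $m'$ for $3\le k\le\kappa$. Let
$\Phi_k$ be the $k$th cyclotomic polynomial and $\varphi$ Euler's
function. It is classical that $\Phi_k(p)/d_k$ is $1$ or a prime divisor
of $k$. Moreover,
$\Phi_k(p)\ge p^{\varphi(k)}\prod_{e\ge1}(1-2^{-e})\ge p^{\varphi(k)}/4$.
Hence
\[
 \log_pm'\ge\sum_{k=3}^{\kappa}\bigl(\varphi(k)-\log_2(4k)\bigr)
 =\Bigl(\frac{3}{16\pi^2}+o(1)\Bigr)r^2\qquad\text{as }r\to\infty .
\]
This exceeds $r^2/60$ for all large $r$, independently of $p$.
\end{proof}

Our last example supplies the long periods used above. It also shows that
the supremum in \eqref{eq:HKT} is not bounded in terms of the rank.

\begin{example}\label{ex:period}
Let $k\in\N$ and $h\in\N_0$. Let $\mathfrak o$ be the valuation ring of
the unramified extension of $\Q_p$ of degree $k$, with trace map $\Tr$,
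and let $\zeta\in\mathfrak o$ be a root of unity of order $p^k-1$. Adjoin
an element $\varpi$ with $\varpi^2=p\zeta$, and consider
\[
 R=\Z_p+\varpi\,\mathfrak o[\varpi],\qquad
 \tau(x+y\varpi)=\Tr(x)\quad\text{for }x,y\in\mathfrak o .
\]
The ring $R$ has $\Z_p$-rank $2k$. It satisfies $pR\subseteq\varpi R$ and
$|R:\varpi R|=p^k$, and $1+\varpi$ is a unit of $R$.

Let $A=\Z_p\ltimes R$, where a generator $g$ of $\Z_p$ multiplies the
additive group $R$ by $(1+\varpi)^{-1}$. Then $A$ acts on
$L=R\oplus\Z_p$ by
\[
 (x,z)^g=\bigl(x(1+\varpi),\,z\bigr),\qquad
 (x,z)^y=\bigl(x,\,z+p^h\tau(xy)\bigr)\quad\text{for }y\in R .
\]
The pro-$p$ group $G=A\ltimes L$ is torsion-free, of dimension $4k+2$ and
of rank at most $4k+2$.

By induction, $\lambda_n(R)=\varpi^nR$ in $A$, and
$\lambda_n(L)=\varpi^nR\oplus p^{c_n}\Z_p$, where $c_0=0$ and
\[
 p^{c_{n+1}}\Z_p=p^{c_n+1}\Z_p+p^h\tau(\varpi^nR).
\]
Two applications of \eqref{eq:semi} give
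\[
 \log_p|G:P_{n+1}(G)|=(2k+1)n+c_n .
\]
Put $\varepsilon_t=1$ if $p$ divides $\Tr(\zeta^t)$, and
$\varepsilon_t=0$ otherwise. Since $\Tr(\mathfrak o)=\Z_p$, we have
\[
 \tau(\varpi^{2t}R)=p^{t+\varepsilon_t}\Z_p,\qquad
 \tau(\varpi^{2t+1}R)=p^{t+1}\Z_p .
\]

Suppose first that $k=1$. Then $c_n=\min\{n,\,h+\fl{n/2}\}$. So $G$ has
dimension $6$, and the supremum in \eqref{eq:HKT} is at least $h$.

Now let $k$ be arbitrary and $h=0$. Then $c_{2t}=t$ and
$c_{2t+1}=t+\varepsilon_t$, so that
\[
 \log_p|P_{2t+1}(G):P_{2t+2}(G)|=2k+1+\varepsilon_t .
\]
Let $m'$ be an eventual period of the sequence $|P_i(G):P_{i+1}(G)|$.
Then so is $2m'$, and hence $\varepsilon_{t+m'}=\varepsilon_t$ for all
large $t$. The residue class $\bar\zeta$ generates $\F_{p^k}^\times$. So
the linear forms $x\mapsto\Tr(x)$ and $x\mapsto\Tr(\bar\zeta^{m'}x)$ on
$\F_{p^k}$ have the same kernel. It follows that
$\bar\zeta^{m'}\in\F_p$, which means that $(p^k-1)/(p-1)$ divides $m'$.
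\end{example}

\end{document}
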